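# The remainder term in Lagrange's mean motion problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for almost all frequencies, the exact order of the remainder term in Lagrange's problem on the mean motion of a sum of $n\ge4$ complex exponentials. When no term dominates the others, the remainder grows like $t^{(n-3)/(2n-4)}$, up to a logarithmic factor given by a convergence criterion similar to those of Khintchine and Beck. This holds for every choice of such coefficients except four coefficients of equal modulus, where it fails.

## 1. Introduction

The behavior of the argument of a finite sum of exponentials
$$f(t)=\sum_{j=1}^n c_je^{i\lambda_jt},\qquad c_j\in\mathbb C\setminus\{0\},\quad\lambda_j\in\mathbb R,$$
is a question raised by Lagrange, in his work on the secular motion of the perihelia and nodes of the planets. He observed that if $|c_1|$ exceeds the sum of the other moduli, then a continuous determination of the argument satisfies $\arg f(t)=\lambda_1t+O(1)$. The problem is to describe $\arg f$ when no term dominates.

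The first order is completely known. There is a constant $\Omega$, called the mean motion, such that
$$\arg f(t)=\Omega t+o(t).$$
This was proven by Bohl [5] for $n=3$, and by Weyl [11] for all $n$ and rationally independent frequencies, after Hartman, van Kampen and Wintner [8] had treated almost all phases of the coefficients. Jessen and Tornehave [9] settled the general case. For independent frequencies, Weyl's formula is $\Omega=\sum_jP_j\lambda_j$, where $P_j$ is the probability that $|\sum_{l\ne j}c_lU_l|<|c_j|$, the $U_l$ being independent and uniform on the unit circle.

The remaining question is what replaces Lagrange's bound $O(1)$. For $n=3$, Bohl reduced it to counting the visits of a circle rotation to an interval. Bernstein [3] showed that the remainder is then typically unbounded, and Khintchine [10] proved that the discrepancy of almost every rotation is $O(\log t\,(\log\log t)^{1+\varepsilon})$. For $n\ge4$, we know of no determination of the order of the remainder.

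There are closely related results on translations of the torus $\mathbb T^m$. Beck [2] extended Khintchine's theorem to boxes. Almost sure upper bounds for ergodic sums of square integrable functions and of Sobolev functions are given in [1] and [6]. Dolgopyat and Fayad [7] proved that the discrepancy at time $N$ of a strictly convex analytic body, divided by $N^{(m-1)/2m}$, converges in law when the translation, the starting point and the size of the body are random.

Here we find the almost sure order of the remainder for all $n\ge4$. Our exponent is that of [7] with $m=n-2$, and, as in [7], the main contribution comes from a few Fourier coefficients with small divisors. However, the boundary of the convex body is replaced by a space of closed planar polygons. This space has codimension two, its curvature can degenerate, and it can be singular, so our upper bounds on its Fourier coefficients hold only in mean square. The usual maximal inequality also loses a factor $\log t$, which is more than the logarithmic factor we want to identify. We remove this loss by a fourth moment estimate for $n\ge5$. For $n=4$, we show instead that two distant time scales cannot both contribute at the same point.

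Our result is as follows.

**Theorem 1.1.** *Let $n\ge4$, and let $c_1,\dots,c_n$ be nonzero complex numbers, each of modulus strictly smaller than the sum of the other moduli. If $n=4$, assume that the moduli are not all equal. Let*
$$\theta=\frac{n-3}{2n-4},$$
*and let $\psi$ be positive and nondecreasing on $(0,\infty)$. Then, for almost all $(\lambda_1,\dots,\lambda_n)\in\mathbb R^n$,*
$$\limsup_{t\to\infty}\frac{|\arg f(t)-\Omega t|}{t^{\theta}\,\psi(\log t)^{1-\theta}}=\begin{cases}0&\text{if }\sum_{j\ge1}1/\psi(j)<\infty,\\ \infty&\text{if }\sum_{j\ge1}1/\psi(j)=\infty.\end{cases}$$

With four terms, for example, the remainder is $O(t^{1/4}(\log t)^{3/4+\varepsilon})$ but not $O(t^{1/4}(\log t)^{3/4})$. In the excluded case of four equal moduli it is $O((\log t)^5)$, as we check at the end of the article.

Section 2 replaces the remainder by a sum of trigonometric polynomials. Sections 3 and 4 show that only exceptionally small divisors matter, and bound the tail of their contribution. Section 5 uses the geometry of polygons to show that this contribution is as large as the bound allows, which gives the theorem.

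## 2. Comparison of the argument with a sum of trigonometric polynomials

We set $d=n-1$, $m=n-2$, $r_j=|c_j|$ and $e(x)=e^{2\pi ix}$, so that $\theta=(m-1)/2m$. After dividing by $e^{i\lambda_nt}$ and renaming the frequencies, we can assume that $f(t)=F(t\lambda)$, where $\lambda\in\mathbb R^d$ and
$$F(y)=c_n+\sum_{j=1}^dc_je(y_j),\qquad y\in\mathbb T^d=\mathbb R^d/\mathbb Z^d.$$
The zero set $Z$ of $F$ is a submanifold of codimension two, except at the finitely many points where the $n$ terms are collinear. Hence, for almost all $\lambda$, $f$ has no zero in $(0,\infty)$.

Let $\omega=(2\pi)^{-1}\nabla\arg F$. When $y_j$ varies alone, $F$ describes a circle, and so
$$\int_0^1|\omega_j(y)|\,dy_j\le1.\tag{2.1}$$
The same integral without the modulus is the winding number of this circle. Thus $\widehat\omega_j(0)=P_j$, and the remainder is, up to an additive constant, $2\pi R(T)$, where
$$R(T)=\int_0^T\lambda\cdot(\omega(t\lambda)-\widehat\omega(0))\,dt.$$

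It suffices to consider $\lambda$ in a closed ball $\mathcal B$ on which $\lambda_d\ne0$. Norms of functions of $\lambda$ are taken on $\mathcal B$. Implicit constants can depend on $\mathcal B$, on the $c_j$ and on fixed exponents. The letters $K,H,N$ and $X=2^L$ denote powers of two which are at least $1$, and $T$ ranges over $[0,X]$ unless stated otherwise.

A property holds *eventually* if, for almost all $\lambda\in\mathcal B$, it holds for all large $L$. By Markov's inequality and the Borel–Cantelli lemma,
$$\|Y_L\|_r\ll1\quad\Longrightarrow\quad|Y_L|\le L^{1/r+\varepsilon}\ \text{ eventually.}\tag{2.2}$$

We fix a smooth even function $\chi$, nonincreasing on $\mathbb R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We put $\varphi(\xi)=\chi(|\xi|)-\chi(2|\xi|)$. For $k\ne0$, let $\widehat v(k)$ be the component of $\widehat\omega(k)$ orthogonal to $k$. Let $\omega_K$ and $v_K$ have Fourier coefficients $\varphi(k/K)\widehat\omega(k)$ and $\varphi(k/K)\widehat v(k)$. Then $\omega_K=v_K+\nabla u_K$ for a trigonometric polynomial $u_K$ of mean zero. The curl $\mu_{ij}=\partial_i\omega_j-\partial_j\omega_i$, taken in the sense of distributions, satisfies
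$$\widehat\mu_{ij}(k)=2\pi i\,\big(k_i\widehat v_j(k)-k_j\widehat v_i(k)\big).\tag{2.3}$$

**Proposition 2.1.** *We have $\|v_K\|_\infty\ll K$, $\|u_K\|_\infty\ll1$, and $\|\omega_K\|_1\ll K^{-c}$ for some $c>0$. Moreover, for all integers $g\ge1$,*
$$\sum_{k\in g\mathbb Z^d}|\widehat v_K(k)|^2\ll g^{-2},\qquad\sum_{k\in g\mathbb Z^d}|\widehat v_K(k)|\ll K^{d/2}g^{-1-d/2}.\tag{2.4}$$

*Proof.* The kernel $\Phi_K$ with Fourier coefficients $\varphi(k/K)$ is $O(\prod_jK(1+K\|y_j\|)^{-2})$, where $\|\cdot\|$ is the distance to $\mathbb Z$. So (2.1) gives $\|\omega_K\|_\infty\ll K$. The first two bounds follow, since $v_K$ and $Ku_K$ are obtained from $\omega_K$ by multipliers which are fixed smooth, compactly supported functions of $k/K$.

Write $F=G+c_1e(y_1)$. For given $y_2,\dots,y_d$, the set where $|F|\le s$ has length $O(s)$, and it is empty unless $||G|-r_1|\le s$. Since $|G|^2$ is a nonconstant trigonometric polynomial, the measure of $\{|F|\le s\}$ is $O(s^{1+c'})$ for some $c'>0$. We have $|\omega|\ll|F|^{-1}$ and $|\nabla\omega|\ll|F|^{-2}$. Taking $s=|h|^{1/3}$, we get $\|\omega(\cdot+h)-\omega\|_1\ll s^{c'}+|h|s^{-2}$, which gives the third bound.

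Now fix all the coordinates except $y_i$ and $y_j$. For almost every choice, the sum of the other $n-2$ terms has modulus different from $0$ and from $|r_i\pm r_j|$. Then $F$ has at most two zeros on this two-dimensional torus, both nondegenerate, and the curl on this torus is a sum of signed unit masses at these zeros. By Fubini's theorem, $\mu_{ij}$ is the integral of these measures over the other coordinates.

Let $g\le2K$, since otherwise the sums in (2.4) vanish. Average $\Phi_K*\mu_{ij}$ over the translations by $g^{-1}\mathbb Z^2$ in $(y_i,y_j)$. By the description of $\mu_{ij}$, the result is $O(1)$ in $L^1$ and $O(K^2/g^2)$ in $L^\infty$. Parseval's identity and (2.3) give the first part of (2.4), and the Cauchy–Schwarz inequality gives the second. $\square$

We set $R_K(T)=\int_0^T\lambda\cdot v_K(t\lambda)\,dt$. The next proposition rests on the fact that the argument of $f$ cannot vary much in unit time.

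**Proposition 2.2.** *For all real $T,T'$, we have $|R_K(T)-R_K(T')|\ll1+|T-T'|$. There is a constant $C_0\geq 1$ such that, eventually, for all $T\in[0,X]$,*
$$R(T)=\sum_{K\le X^{C_0}}R_K(T)+O(L).$$

*Proof.* For any $y$ and $\phi$, the function $t\mapsto\Im(e^{-i\phi}F(y+t\lambda))$ solves a monic linear differential equation of order at most $2n$ with bounded coefficients. Unless it vanishes identically, it has $O(1)$ zeros in a unit interval. Integrating this count over $\phi$ shows that the integral of $|\lambda\cdot\omega(y+t\lambda)|$ over a unit interval is $O(1)$. This bound is preserved by convolution with $\Phi_K$. Since $u_K$ is bounded, the first claim follows.

For large $C_0$, the function $h=\omega-\widehat\omega(0)-\sum_{K\le X^{C_0}}\omega_K$ is $O(X^{-2})$ in $L^1(\mathbb T^d)$. Hence $\int_{\mathcal B}\int_1^X|h(t\lambda)|\,dt\,d\lambda\ll X^{-1}$, and (2.2) applies. The times $t\le1$ and the gradients $\nabla u_K$ contribute $O(L)$. $\square$

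## 3. Tail distribution of sums over small divisors

We average $R_K$ over times of order $H$, by setting
$$R_{K,H}(T)=\sum_k\lambda\cdot\widehat v_K(k)\,\chi(Hk\cdot\lambda)\int_0^Te(tk\cdot\lambda)\,dt.$$
This is the increment between $0$ and $T$ of the convolution of $R_K$ with a Schwartz kernel of width $H$. By Proposition 2.2,
$$R_K(T)=R_{K,H}(T)+O(H).\tag{3.1}$$
With the odd function $\rho(u)=(\chi(u)-\chi(2u))/(2\pi iu)$, we define
$$B_{K,H}(\lambda,y)=H\sum_k\lambda\cdot\widehat v_K(k)\,\rho(Hk\cdot\lambda)\,e(k\cdot y),\qquad W_{K,H}(\lambda)=H\sum_{|k\cdot\lambda|\le2/H}|\widehat v_K(k)|.$$
Then
$$R_{K,H}(T)-R_{K,2H}(T)=B_{K,H}(\lambda,T\lambda)-B_{K,H}(\lambda,0),\qquad|B_{K,H}|\ll W_{K,H},\qquad|R_{K,X}(T)|\ll W_{K,X}.\tag{3.2}$$

The set $\{\lambda\in\mathcal B:|k\cdot\lambda|\le\delta\}$ has measure $O(\delta/|k|)$. If $k$ and $k'$ are not parallel, the intersection of two such sets has measure $O(\delta\delta'/|k\wedge k'|)$. To sum these bounds, we count nearly parallel vectors.

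**Proposition 3.1.** *Let $k\in\mathbb Z^d$ with $K/2\le|k|\le2K$, and let $Y\ge1$. Then*
$$\#\{k':|k'|\le Y,\ |k\wedge k'|\le D\}\ll Y(D/K)^m\qquad(D\ge K),$$
$$\#\{k':|k'|\le2K,\ 0<|k\wedge k'|\le D\}\ll D\qquad(0<D\le2K),$$
*and*
$$\sum_{|k'|\le Y,\ k\wedge k'\ne0}\frac1{|k\wedge k'|}\ll\frac{Y^m}K+Y.\tag{3.3}$$

*Proof.* The first bound counts the integer points in a cylinder of radius $D/|k|\gg1$. It gives (3.3) by dyadic summation, since a nonzero $|k\wedge k'|$ is at least $1$.

For the second bound, we can assume that $D/K$ is small and that $k_1$ is the largest coordinate of $k$ in modulus. Then $k'$ is determined by $k'_1$. The point $k'_1k/k_1$ of $\mathbb T^d$ is nonzero and lies within $\varepsilon=O(D/K)$ of the origin. It belongs to the cyclic group $G$ generated by $k/k_1$, each element of which arises from $O(K/|G|)$ values of $k'_1$.

If $G$ has a nonzero element within $\varepsilon$ of the origin, the multiples of this element include $\gg1/\varepsilon$ points at mutual distance at least $3\varepsilon$. By translation invariance, only $O(\varepsilon|G|)$ elements of $G$ then lie within $\varepsilon$ of the origin. $\square$

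For $|k|$ of order $K$, a divisor $|k\cdot\lambda|$ is exceptionally small when it is below $K^{-m}$. We collect these divisors in
$$V_X=\sum_{K,H:\ K^m\le H\le X}W_{K,H}.$$

**Proposition 3.2.** *For $1\le r<2$,*
$$\|W_{K,H}\|_r\ll K^{m\theta}(1+H/K^m)^{1-1/r}.\tag{3.4}$$
*With $q=1/(1-\theta)$, the set where $V_X>zX^\theta$ has measure $O(z^{-q})$ for all $z>0$.*

*Proof.* Consider the terms of $W_{K,H}$ with $\gcd(k)=g$. By (2.4), their sum is $O(K^{m\theta}g^{-1-d/2})$ in $L^1$. To estimate it in $L^2$, we expand the square and use $2|aa'|\le|a|^2+|a'|^2$. Two parallel vectors with the same gcd agree up to sign, so (3.3) bounds the square of the $L^2$ norm by $O(g^{-2}(K^{m-1}+H/K))$. By interpolation, the $L^r$ norm is at most the right-hand side of (3.4) times $O(g^{-1-d(1/r-1/2)})$, which is summable in $g$.

Summing over $H$, we find that the part of $V_X$ with a given $K$ is $O(X^\theta(K^m/X)^{1/r-1/q})$ in $L^r$, for $1<r<2$. Since $1<q<2$, we can fix $r<q$ for the terms with $K^m/X\le z^{-q}$, and $r>q$ for the others. In both cases the sum over $K$ is geometric, and is $O(X^\theta z^{1-q/r})$ in $L^r$. Markov's inequality concludes the proof. $\square$

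For large $K$ we also need cancellation between the frequencies. Since the starting point of the orbit is fixed, this cancellation has to come from the average over $\lambda$.

**Proposition 3.3.** *Let $(a_k)$ be supported in $K/2\le|k|\le2K$, and let $I$ be a bounded measurable subset of $\{|t|\ge1\}$. Then*
$$\int_{\mathcal B}\Big|\int_I\sum_ka_ke(tk\cdot\lambda)\,dt\Big|^2d\lambda\ll\sum_k|a_k|^2\int_I\Big(\frac{\gcd(k)}K+\frac1{|t|}\Big)dt.$$

*Proof.* Majorize the indicator of $\mathcal B$ by a nonnegative Schwartz function whose Fourier transform is supported in the unit ball. After expanding the square, we get the bound
$$\ll\sum_k|a_k|^2\sum_{K/2\le|k'|\le2K}\operatorname{meas}\{(t,t')\in I^2:|tk-t'k'|\le1\}.$$
For given $t$, the admissible $t'$ have measure $O(1/K)$, and they exist only if $|k\wedge k'|\le2K/|t|$. There are $O(\gcd(k))$ such $k'$ parallel to $k$, and $O(K/|t|)$ others by Proposition 3.1. $\square$

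Let $K_0=X^{1/m}$, so that $X^\theta=K_0^{m\theta}=(X/K_0)^{1/2}$. We call $K$ *critical* if $L^{-8}\le K/K_0\le L^8$. There are $O(\log L)$ critical values.

For a sequence $a$ supported in $K/2\le|k|\le2K$, with $K\le X^{C_0}$, we have
$$\|U(a)\|_1\ll\frac LK\sum_k|a_k|,\qquad\text{where }U(a)=\sum_k|a_k|\min(X,|k\cdot\lambda|^{-1}).\tag{3.5}$$
Put $\Lambda=L^{4m+2}$. For critical $K$, we call a sequence $a$, independent of $\lambda$, *negligible* if $\sum|a_k|\ll K^{d/2}/\Lambda$. In that case $\|U(a)\|_1\ll X^\theta L^{-5}$, so $U(a)\le X^\theta L^{-2}$ eventually. Hence, removing a negligible sequence from $\widehat v_K$ eventually changes all the $B_{K,H}$ with $H\le X$, as well as $R_K$ and $R_{K,X}$ on $[-X,X]$, by $O(X^\theta L^{-2})$.

**Proposition 3.4.** *Eventually, for all $T\in[0,X]$,*
$$\sum_{K_0L^8<K\le X^{C_0}}|R_K(T)|+\sum_{K<K_0L^{-8}}|R_K(T)-R_{K,K^m}(T)|\ll X^\theta.$$
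*For critical $K$ and $H\le X$, there are functions $Y_{K,H}$ with $\|Y_{K,H}\|_2^2\ll(X/K)\log L$ such that, eventually, for all $T\in[0,X]$,*
$$|B_{K,H}(\lambda,T\lambda)|\ll Y_{K,H}+X^\theta,\qquad|R_{K,X}(T)|\ll Y_{K,X}+X^\theta.$$

*Proof.* By (2.4), $\sum_k\gcd(k)|\widehat v_K(k)|^2\ll L$. We use the Rademacher–Menshov argument: we split $[1,\lfloor T\rfloor]$ into $O(L)$ dyadic intervals, and sum the bound of Proposition 3.3 over all the dyadic intervals in $[1,X]$ of length at least $1$. This gives
$$\big\|\max_T|R_K(T)|\big\|_2^2\ll L^3(X/K+1).$$
By (2.2), the first sum is eventually $O(X^\theta)$. By (3.1), (3.2) and (3.4), the maximum of the second sum is $O(X^\theta L^{-3})$ in $L^1$, and (2.2) applies again.

Now let $K$ be critical. The coefficients with $\gcd(k)>\Lambda$ are negligible by (2.4). After removing them, we have $\sum_k\gcd(k)|\widehat v_K(k)|^2\ll\log L$. Let $S$ be the resulting version of $R_K$, with the times in $[-1,1]$ also omitted from the integral. By Proposition 2.2 and negligibility, this omission eventually costs $O(X^\theta)$.

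The function $2\pi iu\rho(u)/(e(u/4)-1)$ is smooth and compactly supported. Hence, up to $O(X^\theta)$, the function $T\mapsto B_{K,H}(\lambda,T\lambda)$ is the convolution of $S(t+H/4)-S(t)$ with a Schwartz kernel of width $H$. By the Cauchy–Schwarz inequality, this convolution is $O(Y_{K,H})$ on $[0,X]$, where
$$Y_{K,H}^2=\frac1H\int_{\mathbb R}\frac{|S(t+H/4)-S(t)|^2}{(1+|t|/X)^2}\,dt.$$
Proposition 3.3 gives $\|Y_{K,H}\|_2^2\ll(X/K)\log L+L$, as required. The same argument, with $\chi$ in place of $\rho$, bounds $XR'_{K,X}$, and hence $R_{K,X}$. $\square$

## 4. Contribution of the intermediate time scales

For critical $K$, there are about $L$ values of $H$, and the previous bounds allow each of them to contribute $X^\theta$ or more. The theorem needs a total smaller than $X^\theta L^{1-\theta}$.

In this section, $b$ is a large constant, and $H$ is called *intermediate* if $L^b\le H\le XL^{-b}$. We write $\nu=K^m/H$, so that $\nu\ge L^{b-8m}$ for critical $K$ and intermediate $H$.

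We say that $\lambda$ is *regular* if $|k\cdot\lambda|\ge|k|^{-m}L^{-2}$ for $0<|k|\le X$. By the Borel–Cantelli lemma, almost every $\lambda$ satisfies $|k\cdot\lambda|\gg_\lambda|k|^{-m}(\log2|k|)^{-3/2}$. So $\lambda$ is eventually regular.

**Proposition 4.1.** *Let $L$ be large and $\lambda$ regular. If $Y\le X$, $\delta\le1$ and $Y^m\delta\ge L^{2m+2}$, then every translate of $\{\xi:|\xi|\le Y,\ |\xi\cdot\lambda|\le\delta\}$ contains $O(Y^m\delta)$ integer points.*

*Proof.* Let $Y'=Y/L^2$. The body $\{|\xi|\le Y',\ |\xi\cdot\lambda|\le Y'^{-m}\}$ has volume of order $1$, and its first minimum is at least $L^{-2/d}$ by regularity. By Minkowski's second theorem, its last minimum is $O(L^{2m/d})$, hence at most $L^2$. So the body in the statement contains $d$ independent integer vectors, and so does its double. The number of integer points in a symmetric convex body with this property is at most a constant times its volume. Taking differences gives the result for translates. $\square$

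For $m\ge3$, all the intermediate scales are small. A large value of $B_{K,H}$ would mean that the Fourier coefficients correlate with a linear phase on the set of small divisors. As in the linearity test of Blum, Luby and Rubinfeld [4], we detect this by averaging over additive relations between the frequencies. We then compare with the bound $\|v_K\|_\infty\ll K$.

**Proposition 4.2.** *Let $m\ge3$ and let $b$ be large enough. Eventually, $\sup_y|B_{K,H}(\lambda,y)|\ll X^\theta/L$ for all critical $K$ and intermediate $H$.*

*Proof.* It suffices to bound $B=H\sum_ka_k\rho(Hk\cdot\lambda)e(k\cdot y)$, where $a$ is a coordinate of $\widehat v_K$. We choose $\varepsilon_1^{-1}$, $\Lambda_1$, $\varepsilon_2^{-1}$ and $L^b$ in this order. Each is a fixed power of $L$, large in terms of $\Lambda$ and of the previous ones.

We first truncate $a$. Tile $\mathbb R^d$ by cubes $Q$ of side $c\varepsilon_2K$, for a small constant $c$, and take a smooth partition of unity subordinate to the doubled cubes $2Q$. Remove the pieces of $a$ for which $\sum_{k\in2Q}|a_k|^2>\Lambda^2|Q|K^{-d}$. These cubes have total volume $O(K^d/\Lambda^2)$, so the removed sequence is negligible. What remains satisfies, on every cube,
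$$\sum_{k\in Q}|a_k|^2\ll\Lambda^2|Q|K^{-d}.\tag{4.1}$$
The polynomial $h(y)=\sum_ka_ke(k\cdot y)$ is still $O(KL^{O(1)})$, since there are $L^{O(1)}$ smooth pieces.

Next, remove the coefficients larger than $\Lambda_1K^{-d/2}$. The sum of their moduli is $O(K^{d/2}/\Lambda_1)$, so they are negligible. We now have $\|h\|_\infty\ll K^{d/2}/\Lambda_1$, and therefore $\|h\|_4^4\ll K^d\Lambda_1^{-2}$.

Let $w$ be a smooth nonnegative majorant of the indicator of $\mathcal B$, with compact support in $\{\lambda_d\ne0\}$. With $k_4=k_1+k_2-k_3$, we have
$$\int w(\lambda)\int_{\mathbb T^d}|B|^4\,dy\,d\lambda=H^4\sum_{k_1,k_2,k_3}a_{k_1}a_{k_2}\overline{a_{k_3}a_{k_4}}\;I,\qquad I=\int w(\lambda)\prod_{i=1}^4\rho(Hk_i\cdot\lambda)\,d\lambda.\tag{4.2}$$
Put $\xi_i=k_i/K$, $\Delta=|\xi_1\wedge\xi_2\wedge\xi_3|$ and $S=HK^{m-2}$. We split the sum using the weights $1-\chi(\Delta/\varepsilon_1)$ and $\chi(\Delta/\varepsilon_1)$.

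*The terms with the first weight.* Let $p_\xi$ be the density of $(\xi_i\cdot\lambda)_{i\le3}$ under $w(\lambda)\,d\lambda$:
$$p_\xi(u)=\int_{\mathbb R^3}\widehat w(t_1\xi_1+t_2\xi_2+t_3\xi_3)\,e(t\cdot u)\,dt.$$
Since $|\sum t_i\xi_i|\gg\Delta|t|$, its derivatives of any fixed order in $u$ and $\xi$ are bounded by a power of $1/\varepsilon_1$ when $\Delta\ge\varepsilon_1$. Hence
$$I=(HK)^{-3}\big(c_\rho\,p_\xi(0)+O(\varepsilon_1^{-C}/K)\big),$$
where $c_\rho$ is a constant and $C$ depends only on $d$.

By Fourier inversion, $(1-\chi(\Delta/\varepsilon_1))p_\xi(0)$ is, for $|\xi_i|\le2$, a superposition of characters of $(k_1,k_2,k_3)$ of total mass $O(\varepsilon_1^{-C})$. Each character yields the integral of a product of four translates of $h$ or $\bar h$, which is at most $\|h\|_4^4$. For the error term, we use $\sum|a_{k_1}a_{k_2}a_{k_3}a_{k_4}|\ll K^d$. The total contribution is $O(S\varepsilon_1^{-C}\Lambda_1^{-2})$.

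*The terms with $\varepsilon_2\le\Delta\le2\varepsilon_1$.* Here $|I|\ll(HK)^{-3}/\Delta$, and $\Delta$ varies by a bounded factor when $k_1,k_2,k_3$ stay in three given cubes. By (4.1) and the Cauchy–Schwarz inequality, the sum of $|a_{k_1}a_{k_2}a_{k_3}a_{k_4}|$ over three cubes is $O(\Lambda^4|Q|^3K^{-2d})$.

The function $\Delta^{-s}$ is locally integrable on $(\mathbb R^d)^3$ for $s<d-2$, in particular for $s=3/2$. So these terms contribute
$$\ll S\Lambda^4\int_{|\xi_i|\le3,\ \Delta\le4\varepsilon_1}\frac{d\xi}\Delta\ll S\Lambda^4\varepsilon_1^{1/2}.$$

*The terms with $\Delta<\varepsilon_2$.* Write $\lambda=\lambda_d(\alpha,1)$ and $k_i=(p_i,l_i)$, with $p_i\in\mathbb Z^m$. On the support of the integrand of $I$, we have $p_i\ne0$ and $\|p_i\cdot\alpha\|\le\delta$, where $\delta=O(1/H)$. Moreover, $l_i$ is determined by $p_i$ and $\alpha$. By periodicity, it suffices to sum the measure of the corresponding set of $\alpha\in\mathbb T^m$ over the triples with $|p_1\wedge p_2\wedge p_3|<\varepsilon_2K^3$. Since $m\ge3$, there are $O(\varepsilon_2^{1/2}K^{3m})$ such triples.

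- For a triple of rank three, the measure is $(2\delta)^3$.
- A triple of rank two satisfies a primitive relation $\sum s_ip_i=0$, and $(p_i\cdot\alpha)_i$ is uniform on the subtorus $\{s\cdot x=0\}$ of $\mathbb T^3$. The measure is thus $O(\delta^3+\delta^2/|s|)$. Each of the $m$ coordinates of the triple lies in a planar lattice of covolume $|s|$, and two of them are independent. So each $s$ arises from $O((K^2/|s|)^m)$ triples. The series $\sum_s|s|^{-m-1}$ converges.
- There are $O(\sum_{0<|p|\le2K}(K/|p|)^3)=O(K^mL)$ triples of rank one, each of measure at most $2\delta$.

The sum of the measures is $O(\varepsilon_2^{1/2}\nu^3+\nu^2+\nu L)$. Since $|a_k|\le\Lambda_1K^{-d/2}$, these terms contribute $O(S\Lambda_1^4(\varepsilon_2^{1/2}+L/\nu))$.

By the choice of the parameters, (4.2) is $O(SL^{-A})$ for any prescribed $A$. For regular $\lambda$, the polynomial $B^2$ has $O(\nu)$ frequencies by Proposition 4.1, so $\sup_y|B|^4\ll\nu\int|B|^4dy$. Finally, $\nu S=K^{2m-2}\le X^{4\theta}L^{16m}$. For large $A$, we can sum over $K$ and $H$ and apply (2.2). $\square$

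This argument fails for $m=2$, since three vectors of $\mathbb Z^3$ are in general not close to a common plane through the origin. We compare two different scales instead.

**Proposition 4.3.** *Let $m=2$ and let $b$ be large enough. Eventually, for all critical $K$ and all $T\in[0,X]$,*
$$\sum_{H\ \mathrm{intermediate}}|B_{K,H}(\lambda,T\lambda)|\ll X^\theta L^{7/10}.$$

*Proof.* We show that each term is $O(X^\theta L^{2/3+\varepsilon})$, and then that only $O(\log L)$ terms exceed a constant times $X^\theta/L$.

*The size of one term.* If $K\ge K_0L^{2/3}$, Proposition 3.4 gives $\|\max_HY_{K,H}\|_2^2\ll X^{2\theta}L^{1/3}\log L$, and (2.2) gives the claim.

If $K<K_0L^{2/3}$, it suffices to prove that $\max_HW_{K,H}\ll K^{1/2}L^{1/3+\varepsilon}$ eventually. By Proposition 4.1, this holds for the contribution of the coefficients smaller than $L^{1/3}K^{-3/2}$. The other coefficients lie on a set $\mathcal S$ of $O(K^3L^{-2/3})$ points. Let $W'_H$ be their contribution.

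Splitting at $|k\wedge k'|=K^2L^{-1/3}$ and using both counts of Proposition 3.1, we get
$$\sum_{k'\in\mathcal S,\ k\wedge k'\ne0}|k\wedge k'|^{-1}\ll KL^{-1/3}.$$
If $H_0$ is the largest intermediate scale, expanding the square therefore gives
$$\|W'_{H_0}\|_2^2\ll KL^{-1/3}+LH_0/K\ll KL^{-1/3}.$$
The same bound holds on a slightly larger ball.

If $|k\cdot\lambda|\le2/H$ with $H\le H_0$, the slab $\{\lambda':|k\cdot\lambda'|\le2/H_0\}$ fills a proportion $\gg H/H_0$ of the ball of center $\lambda$ and radius $8/(HK)$. So $\max_HW'_H$ is dominated by the Hardy–Littlewood maximal function of $W'_{H_0}$. It is therefore $O(K^{1/2}L^{-1/6})$ in $L^2$, and (2.2) gives the claim.

*The number of large terms.* Let $a$ be a coordinate of $\widehat v_K$. After removing a negligible sequence, we can assume that $|a_k|\le\Lambda K^{-3/2}$. Put
$$B_H(\lambda,y)=H\sum_ka_k\rho(Hk\cdot\lambda)e(k\cdot y).$$
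Let $M$ be a large fixed power of $L$, chosen before $b$, and let $H'\le H/M^2$ be two intermediate scales. Tile $\mathbb R^3$ by cubes of side $M/(HK)$, and let $Q$ be a cube containing a regular point $\lambda_0\in\mathcal B$. We claim that, for all $y$,
$$\frac1{|Q|}\int_Q|B_H(\lambda,y)|^2\,d\lambda\ll\Lambda^2KM^{-1/2}.\tag{4.3}$$

Write $\lambda=\lambda_0+Ms/(HK)$, insert a smooth compactly supported majorant $w(s)$, and expand the square. Since $H^2\nu^2=K^4$, it suffices to show that $\sum_{k,k'}|J(k,k')|\ll\nu^2M^{-1/2}$, where
$$J(k,k')=\int w(s)\,\rho(Hk\cdot\lambda)\,\overline{\rho(Hk'\cdot\lambda)}\,ds.$$
Only vectors with $|k\cdot\lambda_0|\ll M/H$ occur, and there are $O(M\nu)$ of them. Let $\sigma=|k\wedge k'|/K^2$. Since $\rho$ is odd, $|\widehat\rho(t)|\ll|t|$, and
$$|J(k,k')|\ll\iint|tt'|\,\big|\widehat w\big(M(tk-t'k')/K\big)\big|\,dt\,dt'\ll M^{-4}\sigma^{-3}.$$
This settles the pairs with $\sigma\ge M^{-1/2}$.

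For the other pairs, we fix $s$ and count those for which the integrand is nonzero. Tile $\lambda_0^\perp$ by squares of side $K/M$. If two vectors with $|k\cdot\lambda|\le2/H$ project into the same square, their difference $u$ satisfies $|u|\ll K/M$ and $|u\cdot\lambda_0|\ll1/H$. By Proposition 4.1, there are $O(\nu/M^2)$ such vectors for each square. There are $O(M^2)$ squares available for $k$, and then $O(M^{3/2})$ for $k'$. This gives $O(\nu^2M^{-1/2})$ pairs, and proves (4.3).

On the other hand, Proposition 4.1 gives, for $\lambda\in Q$,
$$|B_{H'}(\lambda,y)-B_{H'}(\lambda_0,y)|\ll\Lambda K^{1/2}/M,\qquad\int_{\mathbb T^3}|B_{H'}(\lambda_0,y)|^2\,dy\ll\Lambda^2H'/K.$$
It also shows that the product $B_{H'}(\lambda_0,\cdot)B_H(\lambda,\cdot)$ has $O(K^2/H')$ frequencies. Bounding the supremum of this product by the Cauchy–Schwarz inequality, and using (4.3), we get
$$\frac1{|Q|}\int_Q\sup_y|B_{H'}(\lambda_0,y)B_H(\lambda,y)|^2\,d\lambda\ll\Lambda^4K^2M^{-1/2}.$$

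Consider the regular $\lambda$ for which $|B_H|$ and $|B_{H'}|$ both exceed $X^\theta/L$ at some common point $y$. Since $X^\theta/L\ge K^{1/2}L^{-5}$, they form a set of measure $O(\Lambda^4L^{20}M^{-1/2})$. For large $M$, this is summable over $H,H',K$ and $L$. So eventually, for every $y$, the scales with $|B_H(\lambda,y)|>X^\theta/L$ are within a factor $M^2$ of each other, and there are $O(\log L)$ of them. Applying this to each of the three coordinates completes the proof. $\square$

We can now discard everything except the exceptionally small divisors.

**Proposition 4.4.** *There is $\eta>0$ such that, eventually, for all $T\in[0,X]$,*
$$R(T)=\sum_{K\le K_0}R_{K,K^m}(T)+O(X^\theta L^{1-\theta-\eta}).$$
*The sum on the right-hand side is $O(V_X)$.*

*Proof.* The last claim follows from (3.2). By Propositions 2.2 and 3.4, only the critical $K$ remain to be considered. Using (3.1) and (3.2), we decompose $R_K-R_{K,K^m}$ if $K\le K_0$, and $R_K$ if $K>K_0$. The scales below $L^b$ contribute $O(L^b)$, and the intermediate scales are covered by Propositions 4.2 and 4.3.

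There remain $O((\log L)^2)$ pairs $(K,H)$, including the terms $R_{K,X}$ for $K>K_0$. If $K\le K_0$, then $H<K^m$, and $\|W_{K,H}\|_r\ll X^\theta$ for all $r<2$. If $K>K_0$, then $\|Y_{K,H}\|_2\ll X^\theta(\log L)^{1/2}$. By (2.2), these pairs eventually contribute $O(X^\theta L^{1/2+\varepsilon})$. This is enough, because $1-\theta>1/2$ for all $m$, and $1-\theta=3/4>7/10$ for $m=2$. $\square$

## 5. Lower bounds on the Fourier coefficients and proof of the main theorem

The assumptions on the moduli $r_j$ have not been used so far. They ensure that $Z$ has a curved piece. In this section, we view $\mu$ as a matrix-valued measure.

**Proposition 5.1.** *For almost every $\lambda_0\in\mathbb R^d$, there are a smooth function $\zeta$ on $\mathbb T^d$ and an open cone $\Gamma\subset\mathbb R^d\setminus\{0\}$ meeting $\lambda_0^\perp$, such that*
$$|\widehat{\zeta\mu}(k)\,\lambda|\gg|k|^{1-d/2}$$
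*for all $\lambda$ close enough to $\lambda_0$ and all large $k\in\Gamma\cap\mathbb Z^d$.*

*Proof.* We first divide the $r_j$ into three groups whose sums $S_1\ge S_2\ge S_3$ satisfy $S_1<S_2+S_3$. Take the $r_j$ in decreasing order, and put each one in a group of smallest current sum. If the heaviest group has one element, the inequality holds by assumption. Otherwise, its last element $r$ satisfies $S_1-r\le S_3$ and $r\le S_3\le S_2$, so $S_1\le S_2+S_3$. Equality forces the groups to be $\{r,r\},\{r\},\{r\}$, which is the excluded case.

Hence there is $y_0\in Z$ at which the $n$ terms $z_j$ of $F$ point along the three sides of a nondegenerate triangle. Their directions $\phi_1,\phi_2,\phi_3$ are distinct modulo $\pi$.

For an angle $\phi$, write $e^{-i\phi}z_j=x_j+is_j$. The vector $\xi=\nabla\Re(e^{-i\phi}F)(y_0)=-2\pi(s_j)_{j\le d}$ is normal to $Z$. The tangent space to $Z$ at $y_0$ can be identified with
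$$\Big\{u\in\mathbb R^n:\sum x_ju_j=\sum s_ju_j=0\Big\}\Big/\mathbb R(1,\dots,1).$$
Since $\Re(e^{-i\phi}F)$ vanishes on $Z$, the Hessian of $y\mapsto\xi\cdot y$ on $Z$ is $4\pi^2\sum x_ju_j^2$.

Assume that no $x_j$ vanishes. A vector in the kernel of this form can then be written $u_j=\beta_0+\beta_1s_j/x_j$. Since $\sum x_j=\sum s_j=0$, the condition $\sum s_ju_j=0$ becomes
$$\beta_1\sum_{i=1}^3\frac{S_i}{\cos(\phi_i-\phi)}=0.$$
The three terms have distinct poles, so their sum has finitely many zeros modulo $2\pi$. The Hessian is therefore nondegenerate for all but finitely many $\phi$.

The linear map $\lambda\mapsto\sum_{j\le d}\lambda_jz_j$ is onto $\mathbb C$. For almost every $\lambda_0$, its value is nonzero and its argument $\phi$ is not exceptional. With this $\phi$, we have $\xi\cdot\lambda_0=0$.

Near $y_0$, the map $F=F_1+iF_2$ is a submersion, and
$$\mu\lambda=\big((\lambda\cdot\nabla F_2)\nabla F_1-(\lambda\cdot\nabla F_1)\nabla F_2\big)\,\delta_0(F).$$
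This is a smooth density on $Z$, which does not vanish at $y_0$ when $\lambda=\lambda_0$. Take $\zeta$ supported close to $y_0$, with $\zeta(y_0)=1$, and let $\Gamma$ be a narrow cone around $\xi$. The result follows from the stationary phase formula on the manifold $Z$, of dimension $d-2$. $\square$

We fix such a $\lambda_0$, with nonzero last coordinate. We also fix a continuous function $0\le w\le1$, compactly supported in $\Gamma\cap\{1<|\xi|<2\}$, with positive integral on $\lambda_0^\perp$. We take for $\mathcal B$ a ball centered at $\lambda_0$, small enough that Proposition 5.1 holds on $\mathcal B$ and that $\int_{\lambda^\perp}w\gg1$ for $\lambda\in\mathcal B$. Countably many such balls cover almost all of $\mathbb R^d$.

For $N<|k|\le2N$ and $0<\delta\le1$, let
$$E_k=\{\lambda\in\mathcal B:\delta/2<|k\cdot\lambda|\le\delta\}.$$
The next proposition shows that the rest of $Z$ cannot cancel the curved piece on average.

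**Proposition 5.2.** *For every $\varepsilon>0$, there are $\kappa,\kappa',J>0$ with the following property. Let*
$$G_k=\{\lambda\in E_k:|\lambda\cdot\widehat v(k)|\ge\kappa N^{-d/2}\}$$
*if $\gcd(k)\le J$, and let $G_k$ be empty otherwise. If $0\le g\le1$ is continuous and supported in $\mathcal B$, with $\int g\ge\varepsilon$, then*
$$\sum_{N<|k|\le2N}\int_{G_k}g\ge\kappa'\delta N^m$$
*for all $N$ large enough in terms of $g$, uniformly in $\delta$.*

*Proof.* For a complex matrix $A$, put
$$\mathcal P(\xi,A)=\frac{w(\xi)}{|\xi|}\int_{\xi^\perp}g(\lambda)\,|A\lambda|\,d\lambda.$$
This is a seminorm in $A$. It is uniformly continuous in $\xi$, uniformly for $|A|\le1$. By Proposition 5.1 and the convergence of Riemann sums, for large $N$,
$$\sum_k\mathcal P(k/N,\widehat{\zeta\mu}(k))\gg N^{1+d/2}\iint w(\xi)\,g(\lambda)\,\delta_0(\xi\cdot\lambda)\,d\xi\,d\lambda\gg\varepsilon N^{1+d/2},$$
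with implicit constants independent of $g$.

We have $\widehat{\zeta\mu}=\widehat\zeta*\widehat\mu$, where $\widehat\zeta$ decays rapidly. Moreover, $\sum_{|k|\le Y}|\widehat\mu(k)|\ll Y^{1+d/2}$ by (2.3) and (2.4). The triangle inequality and uniform continuity therefore bound the left-hand side above by
$$\Big(\sum_h|\widehat\zeta(h)|\Big)\sum_k\mathcal P(k/N,\widehat\mu(k))+o(N^{1+d/2}).$$
Next,
$$w(k/N)\int_{E_k}g(\lambda)\,|A\lambda|\,d\lambda=\frac\delta N\big(\mathcal P(k/N,A)+o(|A|)\big),$$
and (2.3) gives $|\widehat\mu(k)\lambda|\ll N|\lambda\cdot\widehat v(k)|+|\widehat v(k)|$ on $E_k$. Combining these estimates, we obtain
$$\sum_{N<|k|\le2N}\int_{E_k}g(\lambda)\,|\lambda\cdot\widehat v(k)|\,d\lambda\gg\varepsilon\delta N^{d/2-1}.$$

By (2.4), the sets $E_k\setminus G_k$ contribute $O((\kappa+J^{-d/2})\delta N^{d/2-1})$. This is less than half of the lower bound when $\kappa$ is small and $J$ is large. By the Cauchy–Schwarz inequality and (2.4), the sets $G_k$ contribute $O((\delta/N)^{1/2}(\sum_k\int_{G_k}g)^{1/2})$. The result follows. $\square$

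*Proof of Theorem 1.1.* Assume first that $\sum1/\psi(j)$ converges. By monotonicity, $\sum_L1/\psi(L/2)$ converges and $L=o(\psi(L/2))$. For every $\varepsilon>0$, Proposition 3.2 and the Borel–Cantelli lemma give $V_X\le\varepsilon X^\theta\psi(L/2)^{1-\theta}$ eventually. Since $\log T\ge L/2$ for $X/2\le T\le X$ and large $L$, Proposition 4.4 shows that the upper limit is $0$.

Assume now that the series diverges. By Cauchy's condensation test, $\sum_j1/\max(j,\psi(mj))$ also diverges. We can thus choose $\Psi_j\ge1$ such that
$$\frac{\Psi_j}{\max(j,\psi(mj))}\to\infty,\qquad\sum_j\frac1{\Psi_j}=\infty.$$
We keep only the indices with $\Psi_j\le j^2$, which preserves the divergence.

Suppose that the upper limit is finite on a set $\mathcal A\subset\mathcal B$ of positive measure, and apply Proposition 5.2 with $\varepsilon=|\mathcal A|/4$. To each index $j$ we associate $N=2^j$, $\delta=N^{-m}/\Psi_j$, and the power of two $X$ in $[2J/\delta,4J/\delta)$. Implicit constants can now depend on $\kappa$ and $J$. For large $j$, we have $L\asymp j$ and $\log X\le mj$.

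We first make sure that one small divisor is not cancelled by the others. For $N<|k|\le2N$, let $V_X^{(k)}$ be the part of $V_X$ coming from the frequencies not parallel to $k$. By (2.4) and (3.3),
$$\sum_{N<|k|\le2N}\int_{E_k}V_X^{(k)}\ll\sum_{K\le K_0}\log\Big(\frac{2X}{K^m}\Big)K^{d/2}\,\delta\Big(\frac{N^m}K+N\Big)\ll\delta N^mX^\theta\Psi_j^{1/m}.$$
Since $m\ge2$, we can fix $\gamma$ with $1/m<\gamma<1-\theta$. Let $G'_k$ be the part of $G_k$ where $V_X^{(k)}\le X^\theta\Psi_j^\gamma$. The sum of the measures of the removed parts is $o(1/\Psi_j)$. So, for each admissible $g$ and all large $j$,
$$\sum_{N<|k|\le2N}\int_{G'_k}g\ge\frac{\kappa'}{2\Psi_j}.\tag{5.1}$$

Let $\lambda\in G'_k$, with $j$ large. In the sum of Proposition 4.4, the frequencies not parallel to $k$ contribute $O(X^\theta\Psi_j^\gamma)$. The frequencies parallel to $k$ form a periodic function of $T$, of period $\gcd(k)/|k\cdot\lambda|\le X$. The cutoffs at $k$ add up to $1$, so this function has a Fourier coefficient of modulus
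$$\frac{|\lambda\cdot\widehat v(k)|}{2\pi|k\cdot\lambda|}\gg\frac{N^{-d/2}}\delta\gg X^\theta\Psi_j^{1-\theta}.$$
Hence almost every $\lambda$ lying in infinitely many sets $G'_k$ satisfies $\max_{T\le X}|R(T)|\gg X^\theta\Psi_j^{1-\theta}$ for infinitely many $j$. Since $\Psi_j/\psi(\log X)\to\infty$, such a $\lambda$ is not in $\mathcal A$. There are therefore an index $j_0$ and a set $\mathcal A'\subset\mathcal A$, of measure at least $|\mathcal A|/2$, which meets no $G'_k$ with $j\ge j_0$.

We conclude by a second moment argument, as in the classical proofs of the Khintchine–Groshev theorem. Take a finite range of indices $j\ge j_0$ on which $S=\sum1/\Psi_j\ge1$, and let $\mathcal N$ be the sum of the indicators of the corresponding sets $G'_k$. By (3.3), applied with $k$ at the smaller scale, the pairs of nonparallel vectors contribute $O(S^2)$ to $\|\mathcal N\|_2^2$. Each vector is parallel to at most $2J$ of the vectors considered. So $\|\mathcal N\|_2\le C_1S$, with $C_1$ independent of the range.

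Choose an admissible $g$ with $\|g-\mathbf 1_{\mathcal A'}\|_2<\kappa'/(2C_1)$. Then choose the range far enough out for (5.1) to hold, which is possible because $\sum1/\Psi_j$ diverges. We get
$$\frac{\kappa'S}2\le\int g\,\mathcal N=\int(g-\mathbf 1_{\mathcal A'})\,\mathcal N<\frac{\kappa'S}2,$$
which is a contradiction. $\square$

Finally, we consider the excluded case of four equal moduli. Four vectors of equal length with sum zero form two opposite pairs. Hence $Z$ is a finite union of straight segments with integer directions $u$, and $\mu$ has constant density on each of them. It follows that $|\widehat\mu(k)|\ll\sum_u(1+|k\cdot u|)^{-1}$, and so $\sum_k|\widehat v_K(k)|\ll K\log2K$. By (3.5), $\sum_{K\le X^{C_0}}\max_T|R_K(T)|$ is $O(L^3)$ in $L^1$. Proposition 2.2 and (2.2) then give $R(T)=O((\log T)^5)$ for almost all frequencies, so the exception in Theorem 1.1 is necessary.

## References

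[1] F. Bayart, Z. Buczolich and Y. Heurteaux. Fast and slow points of Birkhoff sums. arXiv:1901.03504, 2019.

[2] J. Beck. Probabilistic Diophantine approximation, I. Kronecker sequences. *Ann. of Math. (2)*, 140, 1994.

[3] F. Bernstein. Über eine Anwendung der Mengenlehre auf ein aus der Theorie der säkularen Störungen herrührendes Problem. *Math. Ann.*, 71:417–439, 1912.

[4] M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *J. Comput. System Sci.*, 47:549–595, 1993.

[5] P. Bohl. Über ein in der Theorie der säkularen Störungen vorkommendes Problem. *J. Reine Angew. Math.*, 135:189–283, 1909.

[6] L. Colzani, B. M. Gariboldi and A. Monguzzi. Summability and speed of convergence in an ergodic theorem. arXiv:2302.14559, 2023.

[7] D. Dolgopyat and B. Fayad. Deviations of ergodic sums for toral translations I. Convex bodies. *Geom. Funct. Anal.*, 24:85–115, 2014.

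[8] P. Hartman, E. R. van Kampen and A. Wintner. Mean motions and distribution functions. *Amer. J. Math.*, 59:261–269, 1937.

[9] B. Jessen and H. Tornehave. Mean motions and zeros of almost periodic functions. *Acta Math.*, 77:137–279, 1945.

[10] A. Khintchine. Ein Satz über Kettenbrüche, mit arithmetischen Anwendungen. *Math. Z.*, 18:289–306, 1923.

[11] H. Weyl. Mean motion. *Amer. J. Math.*, 60:889–896, 1938.
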